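\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{observation}{Observation}
\def\rt{\mathrm{root}}
\def\Cl{\mathrm{Cl}}

\begin{document}
\title{Line-Separable Weighted Disk Coverage with Arbitrary Radii\\ and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Suppose that a line separates $n$ points from the centers of $m$ weighted disks, and let $N=n+m$. The line-separable disk coverage problem is to cover the points by disks of minimum total weight. Subquadratic algorithms are known for equal radii, but for arbitrary radii the best bound has been $O(N^4)$. We give an $O((n^3+m)\log n)$ time algorithm for arbitrary radii. It is a pure dynamic program, that is, it applies only $\min$ and $+$ to the weights. We prove unconditionally that every such algorithm needs $\Omega(N^3/\log^3N)$ operations, even if all but $O(\log N)$ centers lie on the line. We then go below this bound by using fast $(\min,+)$ matrix multiplication, and obtain $O(N^{2.9994})$ expected time. For the weighted hitting set problem in the same setting, we give a pure dynamic program that runs in $O(n^2N\log N)$ time, and we prove the same lower bound.
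\end{abstract}

\section{Introduction}
\label{sec:intro}

In the {\em disk coverage} problem, we are given a set $P$ of $n$ points and a set $S$ of $m$ disks with positive weights, and we want a subset of $S$ of minimum total weight whose union contains $P$. We write $N=n+m$. Since the problem is NP-hard even for unweighted unit disks~\cite{FG88,MR10}, research has concentrated on approximation (e.g.,~\cite{LJ15,MR10}) and on special cases that can be solved exactly.

This paper is about the {\em line-separable} case, in which a line $\ell$ separates $P$ from the disk centers. Most work on it assumes equal radii. Without weights, the $O(m^2n)$ time of Amb\"uhl et al.~\cite{AEMN06} was reduced to $O(nm+n\log n)$~\cite{C10} and then to $O(N\log N)$~\cite{LW23}. With weights, Pedersen and Wang~\cite{PW22} obtained $O(N^2\log N)$ time, and Liu and Wang~\cite{LW24} obtained $O(n\sqrt m\log^2m+N\log N)$ time. In this setting two circles cross at most once on the side of $\ell$ that contains $P$, and the weighted algorithms use this to reduce the problem to covering points by intervals.

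With arbitrary radii, two circles may cross twice on that side, and the reduction fails. The best algorithm we know for this general problem is the $O(N^4)$ time dynamic program of Chan and Grant~\cite{CG14} for regions below pairwise 2-intersecting curves. We improve it in two steps. We first give an $O((n^3+m)\log n)$ time algorithm (Theorem~\ref{thm:cubic}). We then show that any truly subcubic algorithm for the $(\min,+)$ product yields a truly subcubic algorithm for our problem (Theorem~\ref{thm:sub}). With the recent result of Alman and Vassilevska Williams~\cite{AV26}, the expected time becomes $O(N^{2.9994})$.

\paragraph{\bf Pure dynamic programming.}
A {\em pure dynamic program} may examine the geometry in any way, but it handles the weights only by a sequence of $\min$ and $+$ operations that does not depend on their values~\cite{J15}. The recurrences in~\cite{CG14,LW24,PW22} are of this kind, and so is our first algorithm. We prove that every pure dynamic program for the problem needs $\Omega(N^3/\log^3N)$ operations (Theorem~\ref{thm:lower}). The complexity in this model is thus $N^3$ up to logarithmic factors, and a truly subcubic algorithm has to leave the model, as our second algorithm does.

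The hard instances have only $O(\log N)$ centers off $\ell$. When all centers are on $\ell$, the problem can be solved in $O(N^2\log N)$ time~\cite{PW22}.

\paragraph{\bf The hitting set problem.}
Here the points carry the weights, and we want a subset of $P$ of minimum weight that meets every disk. For equal radii this is the coverage problem with the roles of points and centers exchanged. For arbitrary radii there is no such exchange. Liu and Wang solved the weighted problem with all centers on $\ell$~\cite{LW23h}, and the unweighted line-separable problem when circles cross at most once on the side of $P$~\cite{LW24h}. We are not aware of a published polynomial-time algorithm for the general line-separable case. We give a pure dynamic program that runs in $O(n^2N\log N)$ time (Theorem~\ref{thm:hit}). The lower bound of Theorem~\ref{thm:lower} holds for this problem too.

\paragraph{\bf Other related work.}
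Faster algorithms are known for halfplanes~\cite{LW25,WX24}. We do not improve the bounds for halfplanes or for equal radii. Chakrabarty, Grant, and K\"onemann~\cite{CGK10} gave a dynamic program for {\em priority line cover}, which is coverage by weighted bottomless rectangles. Our coverage algorithms and lower bound carry over to that problem, and the algorithms also apply to disks that contain a common point. Lower bounds for pure dynamic programs go back to work on monotone arithmetic circuits~\cite{JS82,S76}; see~\cite{J15,KN25} for later results.

\paragraph{\bf Our approach.}
We start from the recurrence of~\cite{CGK10,CG14}, which in effect solves one all-pairs shortest path problem for each disk. The new idea is to share this work among the disks. As in~\cite{LW24}, we build a hierarchical cutting in a dual space, which for us is three-dimensional. There are $O(r^3)$ cells at scale $r$, and the disks in one cell disagree on at most $n/r$ points. We contract the shortest path problem of each cell to these points, so that each scale costs $O(r^3(n/r)^3)=O(n^3)$. The contracted problems depend on each other, and we schedule their matrix products in the spirit of Valiant's parser~\cite{V75}.

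The hitting set algorithm traces the Voronoi diagram of the solution, an idea used in other settings by Marx and Pilipczuk~\cite{MP22}.

For the lower bound, we encode a minimum-weight clique as three tuples of vertices that are compared by nested disks. Abboud, Backurs, and Vassilevska Williams~\cite{ABV18} used this three-tuple pattern for context-free parsing. We then apply a version of Schnorr's argument for cliques~\cite{S76,J15}.

\paragraph{\bf Outline.}
Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:algo} gives the coverage algorithm and its correctness proof, and Section~\ref{sec:impl} gives the two implementations. Section~\ref{sec:hit} treats the hitting set problem, and Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}
\label{sec:pre}

We work in the real RAM model and assume $n\ge2$. Let $\ell$ be the $x$-axis, with $P$ above it and the centers on or below it. As in~\cite{LW24}, we assume that no point of $P$ is on the boundary of a disk. Small perturbations of the points then change no containment, so we may also assume that no point is on $\ell$ and that the $x$-coordinates are distinct. Let $p_1,\dots,p_n$ be the points from left to right, and let $P(i,j]=\{p_{i+1},\dots,p_j\}$. The disks are distinct, $w(\cdot)$ denotes weight, and a minimum over the empty set is $\infty$.

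Formally, a pure dynamic program gives for each pair $(P,S)$ a {\em tropical circuit}. The inputs of the circuit are the weights and real constants, its gates are $\min$ and $+$ with fan-in two, and it outputs the optimal value for every choice of positive weights.

The following lemma is the standard Davenport--Schinzel property of an upper envelope.

\begin{lemma}\label{lem:abab}
If $S'\subseteq S$ covers $P'\subseteq P$, then each point of $P'$ can be assigned to a disk of $S'$ containing it so that no four points, taken from left to right, are assigned to $s,s',s,s'$ with $s\ne s'$.
\end{lemma}
\begin{proof}
Let $f_s(x)$ be the largest $y\ge0$ with $(x,y)\in s$, or $0$ if there is none. Since the center of $s$ is not above $\ell$, the function $f_s$ is continuous, the set where it is positive is an interval, and a point $(x,y)$ with $y>0$ is in $s$ exactly when $y\le f_s(x)$. Perturb $P'$ so that no point is vertically aligned with an intersection of two circles. Assign each point to the disk of $S'$ with the largest $f_s$ at its $x$-coordinate.

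Suppose that $s,s',s,s'$ occurs at $x_1<x_2<x_3<x_4$. Then $f_s-f_{s'}$ has a zero in each of the three gaps. As $f_s>0$ on $[x_1,x_3]$ and $f_{s'}>0$ on $[x_2,x_4]$, each zero gives a common point of the two circles. Distinct circles do not have three common points.\qed
\end{proof}

\section{Algorithm description and correctness}
\label{sec:algo}

The algorithm takes as input a hierarchy on the disks. It is correct for every such hierarchy, and Section~\ref{sec:impl} builds one that makes it fast.

\subsection{Algorithm description}

For $0\le i\le j\le n$, let $D(i,j)$ be the minimum weight of a set of disks that covers $P(i,j]$. We want $D(0,n)$.

For $U\subseteq P$, define a directed acyclic graph $G_U$ on the vertices $0,\dots,n$. It has an arc $(i,j)$ of length $D(i,j)$ for all $i<j$. For each $p_{c+1}\in U$, it also has an arc $(c,c+1)$ of length $0$, which we call the {\em free arc} of $p_{c+1}$. Let $d_U(i,j)$ be the distance from $i$ to $j$ in $G_U$. For a disk $s$, we write $G_s$ and $d_s$ for $G_{P\cap s}$ and $d_{P\cap s}$. Since $D$ satisfies the triangle inequality, $d_\emptyset=D$. These graphs serve only to define the tables below and are never built.

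\paragraph{\bf Disk trees.}
A {\em disk tree} is a rooted tree whose leaves are the disks of $S$, with a set $C_\tau\subseteq P$ at each node $\tau$. Let $S_\tau$ be the set of leaves in the subtree of $\tau$. We require the following.
\begin{enumerate}
\item $C_\rt=P$, $C_\tau=\emptyset$ for each leaf $\tau$, and $C_\tau\subseteq C_\sigma$ whenever $\sigma$ is the parent of $\tau$.
\item Each point outside $C_\tau$ lies either in all disks of $S_\tau$ or in none of them.
\end{enumerate}
Let $U_\tau$ be the set of points outside $C_\tau$ that lie in all disks of $S_\tau$. Let $w_\tau=\min_{s\in S_\tau}w(s)$, and let $T_\tau=\bigcup_{p_{c+1}\in C_\tau}\{c,c+1\}$. Throughout, $\sigma$ denotes the parent of $\tau$, and $\sigma=\tau$ if $\tau$ is the root. The definitions give the following.

\begin{observation}\label{obs:tree}
We have $T_\tau\subseteq T_\sigma$, $U_\tau=U_\sigma\cup(U_\tau\cap C_\sigma)$, and $P\cap s=U_\tau\cup(C_\tau\cap s)$ for every $s\in S_\tau$.
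\end{observation}

\paragraph{\bf The tables.}
Each node $\tau$ has two tables, indexed by pairs $a\le b$ from $T_\sigma$:
\[
X_\tau(a,b)=d_{U_\tau}(a,b),\qquad
Y_\tau(a,b)=\min\{w(s)+d_s(a,b): s\in S_\tau,\ p_a\in s\}.
\]
The entry $Y_\tau(a,b)$ is kept only when $p_a\in C_\sigma$. Note that $X_\rt=D$.

In the recurrences below, $c$ always satisfies $a\le c<b$. We have $X_\tau(a,a)=0$, and for $a<b$,
\begin{align}
X_\rt(a,b)&=Y_\rt(a+1,b),\label{eq:root}\\
X_\tau(a,b)&=\min\Bigl\{X_\sigma(a,b),\ \min_{p_{c+1}\in U_\tau\cap C_\sigma}\bigl(X_\sigma(a,c)+X_\tau(c+1,b)\bigr)\Bigr\}&&\text{if }\tau\ne\rt.\label{eq:X}
\end{align}
For $a\le b$, we have $Y_\tau(a,b)=\infty$ if $p_a\notin C_\tau\cup U_\tau$, and otherwise
\begin{align}
Y_\tau(a,b)&=\min_{\tau'\text{ child of }\tau}Y_{\tau'}(a,b)&&\text{if }p_a\in C_\tau,\ b\in T_\tau,\label{eq:Y1}\\
Y_\tau(a,b)&=\min_{c\in T_\tau}\bigl(Y_\tau(a,c)+X_\tau(c,b)\bigr)&&\text{if }p_a\in C_\tau,\ b\notin T_\tau,\label{eq:Y2}\\
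Y_\tau(a,b)&=\min\Bigl\{w_\tau+X_\tau(a,b),\ \min_{p_{c+1}\in C_\tau}\bigl(X_\tau(a,c)+Y_\tau(c+1,b)\bigr)\Bigr\}&&\text{if }p_a\in U_\tau.\label{eq:Y3}
\end{align}

The algorithm evaluates the entries in increasing order of $b-a$. For each pair $(a,b)$, it evaluates the $X$ entries from the root down and then the $Y$ entries from the leaves up. It returns $X_\rt(0,n)$, which is $\infty$ if no cover exists.

\subsection{Algorithm correctness}

We begin with the recurrence behind~\eqref{eq:root}, which is essentially that of~\cite{CGK10,CG14}.

\begin{lemma}\label{lem:first}
For $i<j$, $D(i,j)=\min\{w(s)+d_s(i+1,j): s\in S,\ p_{i+1}\in s\}$.
\end{lemma}
\begin{proof}
Take a disk $s$ containing $p_{i+1}$ and a path from $i+1$ to $j$ in $G_s$. The disk $s$ and optimal covers for the non-free arcs of the path together cover $P(i,j]$. Hence $D(i,j)$ is at most the right side.

Conversely, take an optimal cover of $P(i,j]$ with the assignment of Lemma~\ref{lem:abab}, and let $s$ be the disk assigned to $p_{i+1}$. The points not assigned to $s$ form maximal runs of consecutive points, and each run is preceded by a point assigned to $s$. No disk $s'$ is used in two runs, as this would give the pattern $s,s',s,s'$. So the sum of $D$ over the runs is at most $D(i,j)-w(s)$. The arcs of the runs and the free arcs of the remaining points form a path from $i+1$ to $j$ in $G_s$ of that length.\qed
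\end{proof}

\begin{lemma}\label{lem:correct}
The recurrences hold, and the algorithm evaluates each entry after all entries on which it depends.
\end{lemma}
\begin{proof}
Equation~\eqref{eq:root} is Lemma~\ref{lem:first}. Equation~\eqref{eq:Y1} holds because the sets $S_{\tau'}$ partition $S_\tau$. If $p_a\notin C_\tau\cup U_\tau$, then no disk of $S_\tau$ contains $p_a$.

By Observation~\ref{obs:tree}, $G_{U_\sigma}$ is a subgraph of $G_{U_\tau}$, which is a subgraph of $G_s$ for each $s\in S_\tau$. Concatenating paths therefore shows that in~\eqref{eq:X}, \eqref{eq:Y2} and~\eqref{eq:Y3} the left side is at most every term on the right. It remains to find a term that attains it.

For~\eqref{eq:X}, take a shortest path from $a$ to $b$ in $G_{U_\tau}$. If it uses no free arc of $U_\tau\cap C_\sigma$, it lies in $G_{U_\sigma}$. Otherwise, cut it at the first such arc $(c,c+1)$. The part before this arc lies in $G_{U_\sigma}$.

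For the other two equations, take a disk $s$ attaining $Y_\tau(a,b)$ and a shortest path from $a$ to $b$ in $G_s$. Call the free arcs of $C_\tau\cap s$ {\em special}. A subpath without special arcs lies in $G_{U_\tau}$.

In~\eqref{eq:Y2}, let $c$ be the head of the last special arc, or $c=a$ if there is none. Then $c\in T_\tau$, and $c<b$ because $b\notin T_\tau$. The weight $w(s)$ plus the length of the part up to $c$ is at least $Y_\tau(a,c)$. The rest has length at least $X_\tau(c,b)$.

In~\eqref{eq:Y3}, if there is no special arc, the value is at least $w_\tau+X_\tau(a,b)$. Otherwise, let $(c,c+1)$ be the first special arc. The part up to $c$ has length at least $X_\tau(a,c)$. Since $p_{c+1}\in s$, the weight $w(s)$ plus the length of the rest is at least $Y_\tau(c+1,b)$.

Every entry on a right side exists, because $T_\tau\subseteq T_\sigma$ and $C_\tau\subseteq C_\sigma$. Its pair is either $(a,b)$ or a shorter pair nested in $(a,b)$. With the same pair, an $X$ entry uses only the $X$ entry of the parent, and a $Y$ entry uses only $X_\tau$ or the $Y$ entries of the children. So the order is valid.\qed
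\end{proof}

\section{Algorithm implementation}
\label{sec:impl}

Let $K_\tau=|T_\sigma|$. The tables of $\tau$ have $O(K_\tau^2)$ entries, and each takes $O(K_\tau)$ operations if we charge the terms of~\eqref{eq:Y1} to the children. We therefore want a disk tree with small $\sum_\tau K_\tau^3$.

\paragraph{\bf Duality.}
Map a disk $s$ with center $(u,v)$ and radius $R$ to the point $s^*=(u,v,R^2-u^2-v^2)$ in $\mathbb R^3$. Map a point $p=(x,y)$ to the plane $p^*=\{(u,v,z): z=x^2+y^2-2xu-2yv\}$. Then $p\in s$ if and only if $s^*$ is above $p^*$. No $s^*$ lies on any $p^*$.

\paragraph{\bf Cuttings.}
We use the following theorem of Chazelle~\cite{Ch93}. There is a constant $\rho>1$ such that, for $n$ planes in $\mathbb R^3$ and $1\le r\le n$, one can compute in $O(nr^2)$ time partitions $\Xi_0,\dots,\Xi_k$ of $\mathbb R^3$ into (possibly unbounded) simplices, where $k=\lceil\log_\rho r\rceil$, with these properties.
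\begin{itemize}
\item $\Xi_0$ has the single cell $\mathbb R^3$, and each cell of $\Xi_{h-1}$ is the union of $O(1)$ cells of $\Xi_h$.
\item $\Xi_h$ has $O(\rho^{3h})$ cells, and the interior of each is crossed by at most $n/\rho^h$ planes.
\end{itemize}
The algorithm also lists the planes that cross each cell.

\subsection{Preprocessing}

Apply the theorem to the planes $p^*$ with $r=\min\{n,m^{1/3}\}$. Pass each point $s^*$ down the hierarchy to a cell of $\Xi_k$ that contains it, and attach $s$ to that cell as a leaf. Delete the cells that receive no disk. For a cell $\tau$, let $C_\tau$ be the set of points whose planes cross the interior of $\tau$. Any other plane has all of $\tau$ on one side, so we obtain a disk tree.

\begin{observation}\label{obs:size}
The nodes from $\Xi_h$ number $O(\rho^{3h})$ and have $K_\tau=O(n/\rho^h)$. The $m$ leaves have $K_\tau=O(n/r)$.
\end{observation}

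The recurrences never need the whole set $U_\tau$, only $U_\tau\cap C_\sigma$. We find this set by testing one disk of $S_\tau$ against $C_\sigma\setminus C_\tau$. We compute the values $w_\tau$ from the leaves up, and we put the table entries in evaluation order by radix sort. The preprocessing takes $O(nr^2+N\log n)$ time, plus time linear in the total size of the tables.

\subsection{The cubic algorithm}

By Observation~\ref{obs:size}, the nodes from $\Xi_h$ need $O(\rho^{3h}(n/\rho^h)^3)=O(n^3)$ operations in total, and there are $O(\log n)$ values of $h$. The leaves need $O(m(n/r)^3)=O(n^3+m)$ operations.

To report a cover, we store a minimizing term with each entry and expand $X_\rt(0,n)$ recursively. Each term $w_\tau$ that is reached contributes a lightest disk of $S_\tau$. The pairs that are reached form a laminar family of size $O(n)$, so the expansion visits $O(n\log n)$ entries.

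\begin{theorem}\label{thm:cubic}
The weighted line-separable disk coverage problem for $n$ points and $m$ disks of arbitrary radii can be solved in $O((n^3+m)\log n)$ time by a pure dynamic program.
\end{theorem}

\subsection{The subcubic algorithm}

Suppose that the $(\min,+)$ product of two $q\times q$ matrices can be computed in $O(q^{3-\delta})$ time, where $0<\delta\le1$. Set
\[
\gamma=\frac{\delta}{3+3\delta}\le\frac16,\qquad \beta=\lceil N^{2/3-\gamma}\rceil .
\]
The terms indexed by $c$ in~\eqref{eq:X}, \eqref{eq:Y2} and~\eqref{eq:Y3} have the form $F(a,c)+F'(c,b)$ with $a,c,b\in T_\sigma$. Here $F(a,c)$ is an entry with pair $(a,c)$, and $F'(c,b)$ is an entry with pair $(c,b)$ or $(c+1,b)$. We put $\infty$ where an entry does not exist or $c$ is not allowed. Each node thus needs three $(\min,+)$ products, but their factors become known only as the algorithm runs.

Divide $\{0,\dots,n\}$ into {\em blocks} of $\beta$ consecutive indices. Process the pairs of blocks $(I,J)$, with $I$ equal to or before $J$, in increasing order of the distance between $I$ and $J$. For each pair, perform two steps.
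\begin{enumerate}
\item For every node and all $a\in T_\sigma\cap I$ and $b\in T_\sigma\cap J$, compute the three minima over those $c$ that lie in blocks strictly between $I$ and $J$. All factors belong to closer pairs of blocks and are already final, so these are ordinary $(\min,+)$ products.
\item Evaluate all entries with $a\in I$ and $b\in J$ in the order of Section~\ref{sec:algo}. Scan only the indices $c\in I\cup J$, and use the result of Step~1 for the others.
\end{enumerate}
An entry depends only on pairs nested in its own, so this schedule computes the same values as before.

\begin{lemma}\label{lem:block}
All executions of the two steps take $O(N^{3-\gamma})$ time.
\end{lemma}
\begin{proof}
Consider one level of the tree. Let $g=\rho^{3h}$ if the level is $\Xi_h$, and $g=m$ if it is the level of the leaves. Then $g=O(N)$. By Observation~\ref{obs:size}, the level has $O(g)$ nodes, and $K_\tau\le K$ for each of them, where $K=\Theta(N/g^{1/3})$.

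Step~2 costs $O(K^2\beta)$ per node in total. For Step~1, let $q=\lceil K\beta/N\rceil=\Theta(\beta/g^{1/3})$. Cut the part of $T_\sigma$ in each block into as few pieces of size at most $q$ as possible. This gives $O(K/q+N/\beta)=O(N/\beta)$ pieces. Each triple of pieces accounts for at most three products of $q\times q$ matrices. The cost of the level is therefore
\[
O\bigl(gK^2\beta+g(N/\beta)^3q^{3-\delta}\bigr)=O\bigl(g^{1/3}N^2\beta+N^3(g^{1/3}/\beta)^\delta\bigr).
\]
This bound grows geometrically with $h$. The sum over all levels is thus $O(N^{7/3}\beta+N^{3+\delta/3}\beta^{-\delta})$, and both terms are $O(N^{3-\gamma})$.\qed
\end{proof}

The tables have total size $O(N^{7/3})$, so the preprocessing fits in this bound. To report a cover, we rescan the terms of each visited entry, which takes $O(N^2\log N)$ time in all.

Alman and Vassilevska Williams~\cite{AV26} compute the $(\min,+)$ product of $q\times q$ matrices in $O(q^{2.998})$ expected time for real entries by a Las Vegas algorithm, and in $O(q^{2.9995})$ deterministic time for integer entries of absolute value $q^{O(1)}$. Our matrices have $q=\Omega(N^{1/6})$, so the second bound applies when the weights are integers bounded by $N^{O(1)}$. In both cases we replace $\infty$ by a sufficiently large number.

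\begin{theorem}\label{thm:sub}
If the $(\min,+)$ product of $q\times q$ matrices can be computed in $O(q^{3-\delta})$ time, with $0<\delta\le1$, then the weighted line-separable disk coverage problem with arbitrary radii can be solved in $O(N^{3-\delta/(3+3\delta)})$ time. In particular, it can be solved in $O(N^{2.9994})$ expected time, and in $O(N^{2.9999})$ deterministic time if the weights are polynomially bounded integers.
\end{theorem}

\paragraph{\bf Remark.}
Geometry was used only in Lemma~\ref{lem:abab} and in the cutting, so both theorems extend to two other settings. For disks with a common interior point $o$, order $P$ by angle around $o$, and let $f_s$ be the distance from $o$ to the boundary of $s$ in a given direction. For bottomless rectangles, assign each point to the tallest chosen rectangle containing it, breaking ties by index. A rectangle is a point of $\mathbb R^3$, and whether it contains $p$ is decided by three axis-parallel planes. We build the cutting on these $3n$ planes.

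\section{The hitting set problem}
\label{sec:hit}

Now the points carry the weights. Add two points $p_0$ and $p_{n+1}$ on $\ell$, to the left and to the right of all points and disks, respectively.

For $i<j$ and a {\em depth} $t\ge0$, let $o_{ij}(t)$ be the point on the line $y=-t$ that is equidistant from $p_i$ and $p_j$. Let $O_{ij}(t)$ be the open disk with center $o_{ij}(t)$ whose boundary passes through $p_i$ and $p_j$. We say that $(i,j)$ is {\em blocked} at $t$ if $O_{ij}(t)$ contains a disk of $S$. For $i<k<j$, we say that $k$ {\em splits} $(i,j)$ at $t$ if $p_k$ is strictly above the line $p_ip_j$ and on the boundary of $O_{ij}(t)$.

The power of a fixed point with respect to $O_{ij}(t)$ is an affine function of $t$. Hence each $k$ splits $(i,j)$ at no more than one depth. Also, the depths at which $O_{ij}(t)$ contains a given disk form an interval, which can be computed in $O(1)$ time.

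For $0\le t\le\infty$, define $F(i,j,t)$ as the minimum of the following values:
\begin{itemize}
\item $0$, if $(i,j)$ is not blocked at any depth in $[0,t]$;
\item $w(p_k)+F(i,k,t')+F(k,j,t')$, for each $k$ that splits $(i,j)$ at a depth $t'\le t$ such that $(i,j)$ is not blocked at any depth in $[t',t]$.
\end{itemize}

\begin{lemma}\label{lem:hit}
$F(0,n+1,\infty)$ is the minimum weight of a hitting set.
\end{lemma}
\begin{proof}
Let $H$ be a hitting set, and call a disk {\em empty} if it contains no point of $H$. An empty disk contains no disk of $S$. We show by induction on $j-i$ that if $O_{ij}(t)$ is empty, then $F(i,j,t)$ is at most the weight of the points of $H$ strictly between $p_i$ and $p_j$.

Decrease the depth from $t$ for as long as the disk stays empty, and let $t'$ be the depth reached. Then $(i,j)$ is not blocked in $[t',t]$. If $t'=0$, then $F(i,j,t)=0$. Otherwise some $p_k\in H$ is on the boundary of $O_{ij}(t')$ and is about to enter it. The center is rising, so $p_k$ is above the line $p_ip_j$. All three points are on the upper semicircle, so $i<k<j$. Thus $k$ splits $(i,j)$ at $t'$. Since $O_{ik}(t')=O_{kj}(t')=O_{ij}(t')$ is empty, induction completes the step. The disk $O_{0,n+1}(t)$ is empty for all large $t$, so the same argument gives $F(0,n+1,\infty)\le w(H)$.

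Conversely, take a recursion tree that attains a finite value $F(0,n+1,\infty)$. Let $H$ be the set of its splitting points, so that $w(H)$ equals this value. Suppose that a disk $s\in S$ with center $u$ misses $H$. We walk down the tree, keeping $u$ inside the triangle $p_i\,o_{ij}(t)\,p_j$ of the current call $(i,j,t)$. At the root this holds if we replace $\infty$ by a large enough depth.

Let $t'$ be the depth at which the current call splits, or $t'=0$ if it is a leaf. Put $o=o_{ij}(t)$ and $o'=o_{ij}(t')$. The point $o'$ is on the segment from $o$ to the midpoint of $p_ip_j$. So the current triangle is the union of the triangles $p_ioo'$, $p_joo'$ and $p_io'p_j$.

If $u$ is in $p_ioo'$, then $u$ is on a segment from $p_i$ to $o_{ij}(t'')$ for some $t''\in[t',t]$. Since $p_i\notin s$, the radius of $s$ is less than $|up_i|$, and so $s\subset O_{ij}(t'')$. This is impossible because $(i,j)$ is not blocked at $t''$. In the same way, $u$ is not in $p_joo'$. Hence $u$ is in $p_io'p_j$ but not on the segments $p_io'$ and $p_jo'$.

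At a leaf, $o'$ is on $\ell$, and this forces $u$ to be strictly above $\ell$, a contradiction. At a split by $k$, the point $p_k$ is on the arc between $p_i$ and $p_j$. So $p_io'p_j$ is covered by the triangles $p_io'p_k$ and $p_ko'p_j$ of the two children, and the walk continues. It must reach a leaf, so $s$ does not exist.\qed
\end{proof}

We process the pairs $(i,j)$ in increasing order of $j-i$. For each pair, we sort the $O(n)$ splitting depths and the endpoints of the $m$ blocking intervals. Within each maximal unblocked interval, we take running minima of the splitting values in order of increasing depth. The running minimum starts at $0$ if the interval contains depth $0$, and at $\infty$ otherwise. Any value $F(i,j,t)$ can then be found by binary search. A pair takes $O(N\log N)$ time, and backtracking gives the hitting set.

\begin{theorem}\label{thm:hit}
The weighted line-separable hitting set problem for $n$ points and $m$ disks of arbitrary radii can be solved in $O(n^2N\log N)$ time by a pure dynamic program.
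\end{theorem}

We leave open whether this problem also has a truly subcubic algorithm.

\section{Lower bounds}
\label{sec:lower}

Consider the complete $3k$-partite graph with $\nu\ge2$ vertices in each part, and give each edge $e$ a weight $\lambda_e\in[0,1]$. A {\em clique} will always have one vertex from each part. Let $\Cl(\lambda)$ be the minimum total edge weight of a clique. We express $\Cl(\lambda)$ as a coverage problem and as a hitting set problem, and then bound the size of tropical circuits for $\Cl$.

Divide the parts into three {\em groups} of $k$ parts. Each group has $L=k\nu$ vertices. It has $M=\nu^k$ {\em tuples}, which are the choices of one vertex from each of its parts. We identify the tuples of a group with the numbers $1,\dots,M$. Let $\lambda(A)\le k^2$ be the total weight of the edges inside a tuple $A$. For a vertex $v$ of another group, let $\lambda(v,A)\le k$ be the total weight of the edges from $v$ to $A$.

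\subsection{The geometric construction}

We use $6L$ {\em zones}, which are divided from left to right into sets $Z_1,\dots,Z_6$ of $L$ zones each. We match $Z_2$ with $Z_3$, $Z_4$ with $Z_5$, and $Z_1$ with $Z_6$. Each matching is nested, so the last zone of the left set is matched to the first zone of the right set. A matched pair is a {\em link}. Its left zone is its {\em source} and its right zone is its {\em target}.

\begin{lemma}\label{lem:geom}
Suppose that each zone is given a sequence of at most $2M+1$ points, each labeled {\em low} or {\em high}. The points can be placed above $\ell$, in the given left-to-right order, so that the following hold.
\begin{enumerate}
\item For each run of consecutive points, some disk centered on $\ell$ contains exactly the points of that run.
\item For each link, some disk centered below $\ell$ contains exactly the low points of its two zones.
\end{enumerate}
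No point is on the boundary of these disks, and all coordinates and squared radii are rationals with $O(\log(LM))$ bits.
\end{lemma}
\begin{proof}
We put each zone at an integer $z$. Each link is described by a pair $(c,i)$, and its zones are $c-i$ and $c+i$.
\begin{itemize}
\item The {\em inner} links have $c=\pm3L$ and $1\le i\le L$. For them, let $R=4L^2$ and $\Gamma=512$.
\item The {\em outer} links have $c=0$ and $6L<i\le7L$. For them, let $R=64L^2$ and $\Gamma=1$.
\end{itemize}
This gives the required order of the zones. Both zones $z$ of a link get the height $h_z=\Gamma(R-i^2)^2>0$, and the link gets the parabola
\[
\pi(x)=\Gamma(R-i^2)\bigl(R+i^2-2(x-c)^2\bigr)=\Gamma\bigl(R-(x-c)^2\bigr)^2-\Gamma\bigl((x-c)^2-i^2\bigr)^2 .
\]
We claim that $\pi(z)=h_z$ at the two zones of the link and $\pi(z)\le h_z-1$ at all other zones. All these values are integers, so strict inequality suffices. For zones with the same $c$, the claim follows from the second expression. If the link is inner and $z$ has a different $c$, then $|z-c|>2L$ and $\pi(z)<0$. If the link is outer and $z$ is inner, then $\pi(z)<4096L^4<512\cdot9L^4\le h_z$.

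Place the $j$-th point of zone $z$ at $x=z+j\eta/(2M+1)$. Give it $y=\varepsilon(h_z-\frac12)$ if it is low and $y=\varepsilon(h_z+\frac12)$ if it is high. For a link, let $\kappa=2\Gamma(R-i^2)$, so that $\pi(x)=\pi(c)-\kappa(x-c)^2$. The region
\[
y/\varepsilon+\kappa y^2\le\pi(x)
\]
is a disk with center $(c,-1/(2\kappa\varepsilon))$, and we take it as the disk of the link.

Choose $\eta=L^{-O(1)}$ below $\frac12$ so that every $\pi$ changes by less than $\frac14$ within distance $\eta$ of every zone. Then choose $\varepsilon=(LM)^{-O(1)}$ so that every point has $y<\eta/(4M+2)$, and $\kappa y^2<\frac14$ for all links. The two errors sum to less than $\frac12$, so the claim gives the second statement.

For the first statement, project the run onto $\ell$ and extend the resulting interval by $\eta/(4M+2)$ at both ends. The disk with this diameter $[x_1,x_2]$ contains each point of the run, because $(x-x_1)(x_2-x)>y^2$. All other points have $x\notin[x_1,x_2]$.\qed
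\end{proof}

The three {\em phases} are $Z_1\cup Z_2$, $Z_3\cup Z_4$ and $Z_5\cup Z_6$, and they stand for the three groups. Any two phases are joined by $L$ links. We label these links by the $L$ vertices of the group of the left phase.

Suppose that a tuple is chosen in each phase. For a link with label $v$, we write $A$ and $B$ for the tuples of its source and target phases, and we call the link {\em active} if $v\in A$. Exactly $3k$ links are active.

\begin{observation}\label{obs:clique}
The weight of the clique formed by the three tuples is the sum of their internal weights plus the sum of $\lambda(v,B)$ over the active links.
\end{observation}

\subsection{The two reductions}

\begin{lemma}\label{lem:red}
For each of the two problems, there is a line-separable instance with $N=\Theta(k\nu^{k+1})$ in which only $3k\nu$ centers are off $\ell$ and the following holds. The geometry does not depend on $\lambda$, and each weight is a positive constant plus a sum of at most $k^2$ variables $\lambda_e$. For some constant $\Phi$, the optimal value is $\Phi+\Cl(\lambda)$ for all $\lambda$ with entries in $[0,1]$.
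\end{lemma}
\begin{proof}
{\em Coverage.} Each zone has the points $g_0,q_1,g_1,\dots,q_M,g_M$ in this order. The {\em guards} $g_j$ are high and the points $q_A$ are low. Let $W=k+3$ and $\Lambda=3k^2+3LW+1$. Lemma~\ref{lem:geom} provides three kinds of disks.
\begin{itemize}
\item For each phase and each tuple $A$, delete the point $q_A$ from every zone of the phase. The remaining points of the phase form $2L+1$ runs, whose disks make up {\em track} $A$. Each of these disks weighs $\Lambda$ times the number of its guards. The first one has an extra weight $\lambda(A)$.
\item Each link has its disk, of weight $W$.
\item Each point $q_A$ has a {\em private} disk that contains only this point. Let $v$ be the label of the link of its zone. In a source zone, the private disk weighs $1$ if $v\in A$ and $W$ otherwise. In a target zone, it weighs $1+\lambda(v,A)$.
\end{itemize}
Let $G$ be the number of guards. One track per phase and all link disks form a cover of weight less than $\Lambda(G+1)$. Guards lie only in track disks, so an optimal cover contains each guard exactly once.

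The first guard of a phase is then covered by the first disk of some track $A$, which ends at $g_{A-1}$. The next guard $g_A$ must be the first guard of a chosen disk, and the only such disk is the second disk of track $A$. Continuing in this way, we see that the chosen track disks of the phase are exactly those of track $A$.

One point is left uncovered in each zone. Each link therefore needs either its own disk or two private disks. The cheaper option costs $2+\lambda(v,B)$ if the link is active and $W$ if it is not. By Observation~\ref{obs:clique}, the optimal value is
\[
\Lambda G+6k+(3L-3k)W+\Cl(\lambda).
\]

{\em Hitting set.} Each zone has one high and one low point of {\em index} $A$ for each $A=1,\dots,M$, ordered by index. The disks are the link disks, one disk for the run of all points of each zone, and the following {\em order disks}. For consecutive zones $z,z'$ of a phase and $2\le A\le M$, we take the run that consists of the points of $z$ with index at least $A$ and the points of $z'$ with index less than $A$.

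Let $\Lambda'=6k^2+1$ and $\Lambda=(3M+1)\Lambda'$. A point of index $A$ weighs $\Lambda$ plus those of the following amounts that apply to it:
\begin{itemize}
\item $\Lambda'A+\lambda(A)$ in the first zone of a phase, and $\Lambda'(M-A)$ in the last zone;
\item $k$, if it is low, its zone is the source of a link with label $v$, and $v\in A$;
\item $\lambda(v,A)$, if it is low and its zone is the target of a link with label $v$.
\end{itemize}
Suppose that we choose one point per zone, with a constant index in each phase. Then all zone disks and order disks are hit. A link disk is hit if and only if one of the two chosen points of its link is low. The cheaper way to arrange this costs $\lambda(v,B)$ if the link is active and $0$ if it is not. By Observation~\ref{obs:clique}, the best such solution weighs $\Phi+\Cl(\lambda)$, where $\Phi=6L\Lambda+3M\Lambda'$. This is less than $\Phi+\Lambda'=(6L+1)\Lambda$.

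An optimal hitting set therefore has exactly one point per zone. The order disks force the indices to be non-increasing along each phase. A phase whose first and last indices are $A$ and $A'$ contributes $\Lambda'(M+A-A')$. If $A>A'$ in some phase, the total weight is at least $\Phi+\Lambda'$. So the index is constant in each phase.

Both instances have $\Theta(LM)$ points and disks, and only the $3L$ link disks are centered off $\ell$.\qed
\end{proof}

\subsection{Putting it all together}

The next lemma is a form of the known lower bound for the clique polynomial~\cite{S76,JS82,J15}. We include a proof because our circuits contain constants and are only required to be correct for $\lambda_e\in[0,1]$.

\begin{lemma}\label{lem:circuit}
A tropical circuit that computes $\Phi+\Cl(\lambda)$ for all $\lambda$ with entries in $[0,1]$ has at least $\nu^{3k}$ gates.
\end{lemma}
\begin{proof}
Unfold the circuit into a formula. A {\em parse tree} starts at the output and keeps one input of each $\min$ gate and both inputs of each $+$ gate. The sum of its leaves is a form $\phi+\sum_{e\in E}\lambda_e$, where $\phi$ is a constant and $E$ is a multiset of edges. The circuit computes the minimum of these forms.

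Setting $\lambda=0$ shows that $\phi\ge\Phi$. If $\phi=\Phi$, then $E$ contains a clique, as we see by setting $\lambda_e=0$ on $E$ and $\lambda_e=1$ elsewhere. Call a parse tree {\em tight} if $\phi=\Phi$ and $E$ is exactly the edge set of a clique. Let $\mu=\binom{3k}2$.

Every clique $Q$ has a tight parse tree. To see this, set $\lambda_e=\theta$ on $Q$ and $\lambda_e=(\mu+1)\theta$ elsewhere. The output is $\Phi+\mu\theta$. For small $\theta>0$, it is attained by a form with $\phi=\Phi$. Its multiset $E$ contains a clique and has weight $\mu\theta$, so it is the edge set of $Q$.

Suppose that two tight trees contain the same gate, and exchange their subtrees at that gate. The sum of the two forms does not change. So both new constants equal $\Phi$. Both new multisets then contain a clique, and their total size is $2\mu$. Hence both new trees are tight.

Fix a tight tree for each clique $Q$. In it, choose a lowest node whose subtree contains edges touching all vertices of $Q$. As $3k\ge3$, this node is a $+$ gate. Let $E_1$ and $E_2$ be the edge sets under its two inputs. Each of them misses a vertex of $Q$.

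Suppose that a clique $Q'$ chooses the same gate, with sets $E_1'$ and $E_2'$. In the tree of $Q$, replace the subtree of $E_2$ by that of $E_2'$. The result is tight. It keeps all edges of $Q$ at a vertex missed by $E_2$, and these edges touch every vertex of $Q$. So its clique is still $Q$, which gives $E_2'=E_2$. In the same way, $E_1'=E_1$. Then $E_1\cup E_2$ touches all vertices of both $Q$ and $Q'$, so $Q=Q'$. The $\nu^{3k}$ cliques thus choose distinct gates.\qed
\end{proof}

Now take $\nu=2$ in Lemma~\ref{lem:red}, so that $N=\Theta(k2^k)$. A tropical circuit for either instance becomes a circuit for $\Phi+\Cl(\lambda)$ once we add $O(k^2N)$ gates to compute the weights. By Lemma~\ref{lem:circuit}, the original circuit has at least $8^k-O(k^2N)=\Omega(N^3/\log^3N)$ gates.

\begin{theorem}\label{thm:lower}
For infinitely many $N$, there are line-separable instances of the weighted disk coverage problem, and of the weighted hitting set problem, on which every pure dynamic program performs $\Omega(N^3/\log^3N)$ operations. In these instances all but $O(\log N)$ disk centers lie on the separating line.
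\end{theorem}

\paragraph{\bf Remark.}
Lemma~\ref{lem:geom} also holds for bottomless rectangles. Use tall rectangles for the runs. For each link, use a rectangle that spans its two zones and whose top separates their low points from their high points, with more deeply nested links placed higher. So Theorem~\ref{thm:lower} applies to priority line cover as well.

Lemma~\ref{lem:red} is also a reduction in the usual sense. For fixed $k$, an $O(N^c)$ time algorithm for either problem detects $3k$-cliques in $\nu$-vertex graphs in $O(\nu^{c(k+1)})$ time. None of our theorems depends on a hardness hypothesis for cliques.

\end{document}
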